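\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large \bf The Threshold for the Determinantal Inequalities

of the Partition Function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}\noindent{\bf Abstract.}
Let $D_k(n)=\det(p(n-i+j))_{1\le i,j\le k}$, where $p(n)$ is the partition function. Jia and Wang conjectured that for each $k$ this determinant is positive from some point $N(k)$ on. The existence of $N(k)$ is now known, but its growth with $k$ has remained open. In this paper, we show that $N(k)=x_k+O(k)$, where $x_k$ is the largest root of an explicit equation. In particular, $N(k)\sim \frac{24}{\pi^2}k^2\log^2k$. We also show that, up to $O(k)$, the same threshold governs the positivity of all minors of order at most $k$ of the Toeplitz matrix of $p(n)$. These results are determinantal counterparts of Odlyzko's theorem on the threshold for the positivity of $\Delta^rp(n)$.

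\noindent{\bf Keywords:} partition function, Toeplitz determinant, total positivity, orthogonal polynomials, Rademacher series

\noindent{\bf AMS Classification:} 11P82, 05A20, 15B48

\section{Introduction}

The partition function $p(n)$ counts the ways of writing $n$ as an unordered sum of positive integers, with $p(0)=1$ and $p(n)=0$ for $n<0$. Put
\begin{equation}\label{deft}
t(x)=\frac{\pi}{12}\sqrt{24x-1},\qquad
L(y)=\sum_{m=0}^{\infty}\frac{y^m}{m!\,\Gamma(m+5/2)}.
\end{equation}
For $n\ge1$, the series of Rademacher \cite{rad} takes the form
\begin{equation}\label{hrr}
p(n)=C_0\sum_{q=1}^{\infty}\frac{A_q(n)}{q^{5/2}}\,L\left(\frac{t(n)^2}{q^2}\right),
\qquad C_0=2\pi\left(\frac{\pi}{12}\right)^{3/2},
\end{equation}
where $A_1(n)=1$, $A_2(n)=(-1)^n$ and $|A_q(n)|\le q$, see also Almkvist \cite{alm}.

We are concerned with the Toeplitz determinants
\[
D_k(n)=\det\big(p(n-i+j)\big)_{1\le i,j\le k}.
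\]
The inequality $D_2(n)>0$ expresses the log-concavity of $p(n)$. It was established for $n\ge26$ by Nicolas \cite{nic} and by DeSalvo and Pak \cite{dp}. The next two orders were treated by Jia and Wang \cite{jw} and by Wang and Yang \cite{wy}, respectively.

\begin{theo}
We have $D_3(n)>0$ for $n\ge222$, and $D_4(n)>0$ for $n\ge656$.
\end{theo}

Jia and Wang conjectured that $D_k(n)$ is eventually positive for every $k$. Wang and Yang outlined an iterative proof. Banerjee, Bringmann and Rolen \cite{bbr} derived the conjecture from the following formula.

\begin{theo}\label{fixed}
For fixed $k$, as $n\to\infty$,
\[
D_k(n)\sim p(n)^k\left(\frac{\pi}{\sqrt{24}\,n^{3/2}}\right)^{k(k-1)/2}\prod_{j=1}^{k-1}j!.
\]
\end{theo}

Let $N(k)$ be the least positive integer such that $D_k(n)>0$ for all $n\ge N(k)$. The above results deal with one order at a time, and they leave open the question of how $N(k)$ grows. To our knowledge, not even a polynomial upper bound for $N(k)$ has been given.

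In this paper, we determine $N(k)$ up to an error $O(k)$. For $\xi\ge0$, let $\chi(\xi)$ be the unique root in $(0,1]$ of
\begin{equation}\label{defchi}
\chi^4+2\xi\chi=1.
\end{equation}
For $x>1/24$ and $t=t(x)$, define
\begin{equation}\label{defT}
T_k(x)=\frac{e^{-t}}{\sqrt2}\prod_{j=1}^{k-1}\frac{288\,t^3}{\pi^4\,j\,\chi(j/t)^3}.
\end{equation}
Since $2\xi\chi(\xi)\le1$, each factor of the product exceeds $23$. Thus, for $k\ge2$, we have $T_k(x)>1$ when $t\le1$, whereas $T_k(x)\to0$ as $x\to\infty$. Let $x_k$ be the largest root of $T_k(x)=1$.

\begin{theo}\label{main}
As $k\to\infty$, we have
\begin{equation}\label{main1}
N(k)=x_k+O(k).
\end{equation}
Consequently,
\begin{equation}\label{main2}
N(k)=\frac{54k^2}{\pi^2}\,W_{-1}\left(-\left(\frac{\pi^4}{7776\,e\,k^2}\right)^{1/3}\right)^2+O(k^2)
\sim\frac{24}{\pi^2}k^2\log^2k,
\end{equation}
where $W_{-1}$ is the lower real branch of the Lambert $W$ function.
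\end{theo}

We have not computed the implied constants. For comparison with the bounds $26$, $222$ and $656$ above, we note that $x_2\approx27$, $x_3\approx221$ and $x_4\approx655$. In Theorem \ref{tp}, we extend \eqref{main1} to minors with arbitrary rows and columns.

For the finite differences of $p(n)$, the corresponding question was answered by Odlyzko \cite{odl}. He showed that the threshold for $\Delta^rp(n)>0$ is asymptotic to $\frac{6}{\pi^2}r^2\log^2r$. As in his work, our threshold is the point where the contributions of the first two terms of \eqref{hrr} balance. The main task is to estimate the determinants formed from the first term, and their cofactors, when $k$ is of order $\sqrt n/\log n$. We do this in Sections 2 and 3 by means of total positivity and orthogonal polynomials. In Section 4, we show that the second term acts essentially as a perturbation of rank one. Theorem \ref{fixed} is not used, and all implied constants below are absolute.

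\section{An estimate for $H_{k+1}(y)/H_k(y)$}

In this section, we study the Hankel determinants
\[
H_k(y)=\varepsilon_k\det\big(L^{(i+j)}(y)\big)_{0\le i,j\le k-1},\qquad
\varepsilon_k=(-1)^{k(k-1)/2},
\]
where $H_0(y)=1$.

\begin{theo}\label{pivot}
Let $y=t^2$ with $t>0$. For every $k\ge0$, we have $H_k(y)>0$ and
\begin{equation}\label{logder}
0\le\frac{H_k'(y)}{H_k(y)}\le\frac kt .
\end{equation}
Moreover, there is a constant $\eta>0$ such that for $t\ge1/\eta$ and $0\le k\le\eta t$,
\begin{equation}\label{pivot1}
\frac{H_{k+1}(y)}{H_k(y)}=L(y)\left(1+O\left(\frac kt\right)\right)\prod_{j=1}^{k}\frac{j\,\chi(j/t)^3}{2t^3}.
\end{equation}
\end{theo}

The proof requires three propositions. The first is the criterion of Fekete \cite{fek}, see also Karlin \cite[Chapter 2]{kar}.

\begin{prop}\label{fekete}
Let $A$ be a real matrix. Suppose that every minor of $A$ of order at most $k$ with consecutive rows and consecutive columns is positive. Then every minor of $A$ of order at most $k$ is positive.
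\end{prop}

For $u=(u_1,\ldots,u_k)$, write $V(u)=\prod_{i<j}(u_j-u_i)$. Let $S_k=\prod_{j=0}^{k-1}j!$ and
\begin{equation}\label{defPhi}
\Phi_k(u;v)=\frac{\varepsilon_k\det\big(L(u_i+v_j)\big)_{1\le i,j\le k}}{V(u)V(v)}.
\end{equation}
The second proposition rests on the classical sign regularity of the kernel $1/\Gamma(x+y)$, see Karlin \cite{kar}. We include the argument.

\begin{prop}\label{positive}
The function $\Phi_k$ is entire, and it is symmetric in $u$ and in $v$. Its Taylor coefficients at the origin are nonnegative, its constant term is positive, and
\begin{equation}\label{confl}
\Phi_k(g,\ldots,g;\,h,\ldots,h)=\frac{H_k(g+h)}{S_k^2}.
\end{equation}
In particular, $H_k$ has nonnegative Taylor coefficients and $H_k(0)>0$.
\end{prop}

\begin{proof}
Let $G=\big(1/\Gamma(\alpha+\beta+5/2)\big)_{\alpha,\beta\ge0}$. A minor of $G$ with $r$ consecutive rows and columns has the form $\det(1/\Gamma(z+i+j))_{0\le i,j\le r-1}$ with $z>0$. After row $i$ is multiplied by $\Gamma(z+i+r-1)$, column $j$ becomes a monic polynomial in $i$ of degree $r-1-j$. So this minor has sign $\varepsilon_r$. Applying Proposition \ref{fekete} to the finite sections of $G$ with their columns reversed, we see that every minor of $G$ of order $r$ has sign $\varepsilon_r$.

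Now $L(u+v)=\sum_{\alpha,\beta}G_{\alpha\beta}u^\alpha v^\beta/(\alpha!\beta!)$. By the Cauchy--Binet formula,
\[
\Phi_k(u;v)=\sum_{\substack{0\le\alpha_1<\cdots<\alpha_k\\ 0\le\beta_1<\cdots<\beta_k}}
\frac{\varepsilon_k\det(G_{\alpha_i\beta_j})}{\prod_i\alpha_i!\,\beta_i!}\cdot
\frac{\det(u_i^{\alpha_j})}{V(u)}\cdot\frac{\det(v_i^{\beta_j})}{V(v)}.
\]
The last two factors are Schur polynomials. They are symmetric and have nonnegative coefficients, and they equal $1$ when $\alpha_i=\beta_i=i-1$. The quotient \eqref{defPhi} is entire because its numerator is entire and alternating in $u$ and in $v$. Taking divided differences of the rows and of the columns, and letting the nodes coalesce, we obtain \eqref{confl}.
\end{proof}

Fix $y>0$, and define a linear functional on $\mathbb R[s]$ by $\mathcal L(s^m)=L^{(m)}(y)$. By Proposition \ref{positive}, none of its Hankel determinants vanishes. Hence there are monic polynomials $P_j(s)$ of degree $j$ which are orthogonal with respect to $\mathcal L$, and
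\[
\nu_j=\mathcal L(P_j^2)=(-1)^j\frac{H_{j+1}}{H_j},
\]
see Chihara \cite[Chapter I]{chi}. They satisfy
\begin{equation}\label{three}
sP_j=P_{j+1}+b_jP_j-c_jP_{j-1},
\end{equation}
where $c_0=0$ and $c_j=-\nu_j/\nu_{j-1}>0$ for $j\ge1$. It follows that
\begin{equation}\label{prodc}
\frac{H_{k+1}(y)}{H_k(y)}=L(y)\,c_1c_2\cdots c_k.
\end{equation}
Put $B_j=b_0+\cdots+b_{j-1}$, so that $P_j=s^j-B_js^{j-1}+\cdots$.

The relations \eqref{str1} and \eqref{str2} below are of the type introduced by Freud \cite{fre}. Related equations for the positive weight $s^\alpha e^{-s-z/s}$ were obtained by Chen and Its \cite{ci}.

\begin{prop}\label{string}
For $j\ge0$, we have
\begin{equation}\label{toda}
B_j=\frac{H_j'}{H_j},\qquad 0\le yc_j\le B_j,
\end{equation}
and
\begin{equation}\label{str1}
y(b_j^2-c_j-c_{j+1})+\left(2j+\frac52\right)b_j+2B_j=1.
\end{equation}
For $j\ge1$, we have
\begin{equation}\label{str2}
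c_j\left(y(b_j+b_{j-1})+2j+\frac32\right)=\sum_{i=0}^{j-1}(b_i^2-2c_i).
\end{equation}
\end{prop}

\begin{proof}
Note that $\frac{d}{dy}\mathcal L(s^m)=\mathcal L(s^{m+1})$. Differentiating $\mathcal L(P_j^2)=\nu_j$ and $\mathcal L(P_jP_{j-1})=0$ with respect to $y$, we get $\nu_j'=b_j\nu_j$ and $\nu_j=B_j'\nu_{j-1}$. Hence $B_j=H_j'/H_j$ and $B_j'=-c_j$. Since $H_j$ has nonnegative coefficients, the Cauchy--Schwarz inequality shows that $yH_j'/H_j$ is nondecreasing for $y>0$. Its derivative is $B_j-yc_j$, and \eqref{toda} follows.

From \eqref{deft} we find that
\begin{equation}\label{ode}
yL''(y)+\frac52L'(y)=L(y).
\end{equation}
The $m$th derivative of \eqref{ode} is the case $f=s^m$ of
\begin{equation}\label{pearson}
\mathcal L\left(s^2\frac{df}{ds}+\Big(ys^2+\frac52s-1\Big)f\right)=0.
\end{equation}
So \eqref{pearson} holds for every polynomial $f$.

Let $z_1,\ldots,z_j$ be the zeros of $P_j$. They are the eigenvalues of the $j\times j$ tridiagonal matrix given by \eqref{three}. Taking the traces of this matrix and of its square, we get
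\[
\sum_iz_i=B_j,\qquad Z_j:=\sum_iz_i^2=\sum_{i=0}^{j-1}(b_i^2-2c_i).
\]
Furthermore,
\[
s^2\frac{dP_j}{ds}=(js+B_j)P_j+\sum_i\frac{z_i^2P_j}{s-z_i}.
\]
Together with \eqref{three}, this gives
\[
\mathcal L\left(s^2\frac{d(P_j^2)}{ds}\right)=2(jb_j+B_j)\nu_j,\qquad
\mathcal L(s^2P_j^2)=(b_j^2-c_j-c_{j+1})\nu_j,
\]
and
\begin{gather*}
\mathcal L\left(s^2\frac{d(P_jP_{j-1})}{ds}\right)=(2j-1)\nu_j+Z_j\nu_{j-1},\\
\mathcal L(s^2P_jP_{j-1})=(b_j+b_{j-1})\nu_j.
\end{gather*}
We also have $\mathcal L(sP_j^2)=b_j\nu_j$ and $\mathcal L(sP_jP_{j-1})=\nu_j$. Thus the choices $f=P_j^2$ and $f=P_jP_{j-1}$ in \eqref{pearson} yield \eqref{str1} and \eqref{str2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pivot}]
The positivity of $H_k(y)$ is contained in Proposition \ref{positive}. By \eqref{toda}, we have $yc_j+yc_{j+1}\le2B_j+b_j$. So \eqref{str1} implies that
\[
yb_j^2+\left(2j+\frac32\right)b_j\le1 .
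\]
Hence $b_j\le1/t$ and $0\le B_j\le j/t$, which proves \eqref{logder}.

To prove \eqref{pivot1}, put $\xi_j=j/t$, $\beta_j=tb_j$ and $\gamma_j=t^2c_j$. Then
\begin{equation}\label{apriori}
0\le\gamma_j\le B_j\le\xi_j,
\end{equation}
and \eqref{str1} and \eqref{str2} become
\begin{align}
\beta_j^2-\gamma_j-\gamma_{j+1}+\left(2\xi_j+\frac{5}{2t}\right)\beta_j+\frac2t\sum_{i=0}^{j-1}\beta_i&=1,\label{sc1}\\
\gamma_j\left(\beta_j+\beta_{j-1}+2\xi_j+\frac{3}{2t}\right)&=\frac1t\sum_{i=0}^{j-1}(\beta_i^2-2\gamma_i).\label{sc2}
\end{align}
Let $\eta>0$ be small and $t\ge1/\eta$. Until $\eta$ is fixed, the implied constants do not depend on it.

We first show that
\begin{equation}\label{sign}
\beta_j=1+O(\eta)\qquad\text{for }0\le j\le3\eta t.
\end{equation}
In this range, \eqref{apriori} and \eqref{sc1} give $\beta_j^2+O(\eta)\beta_j=1+O(\eta)$, so that $|\beta_j|=1+O(\eta)$. Hence the right side of \eqref{sc2} is $\xi_j(1+O(\eta))$. If $\beta_j$ and $\beta_{j-1}$ had opposite signs, the left side would be $O(\eta\xi_j)$, which is impossible for small $\eta$. Since $\beta_0=tL'/L>0$, we obtain \eqref{sign}.

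Next we construct an approximate solution of \eqref{sc1} and \eqref{sc2}. Let
\[
\beta(\xi)=\chi(\xi)^3,\qquad\gamma(\xi)=\frac12\,\xi\,\chi(\xi)^3.
\]
These functions are smooth for $\xi\ge0$. By \eqref{defchi}, we have $\xi=(\chi^{-1}-\chi^3)/2$ and $2\gamma=\xi\beta=(\chi^2-\chi^6)/2$. Using $\chi$ as the variable of integration, we find that
\[
\int_0^\xi\beta=\frac{2-\chi^2-\chi^6}{4},\qquad
\int_0^\xi(\beta^2-2\gamma)=\frac{\chi-\chi^9}{4}.
\]
Therefore
\[
\beta^2-2\gamma+2\xi\beta+2\int_0^\xi\beta=1,\qquad
2\gamma(\beta+\xi)=\int_0^\xi(\beta^2-2\gamma).
\]
Replacing the integrals by Riemann sums, we see that for $j\le3\eta t$ the numbers $\beta(\xi_j)$ and $\gamma(\xi_j)$ satisfy \eqref{sc1} with an error $O(1/t)$, and \eqref{sc2} with an error $O(\xi_j/t)$.

Let
\[
m_j=\max_{0\le i\le j}\big(|\beta_i-\beta(\xi_i)|+|\gamma_i-\gamma(\xi_i)|\big).
\]
We subtract the approximate equations from the exact ones. In \eqref{sc2}, the coefficient of $\gamma_j-\gamma(\xi_j)$ is $2+O(\eta)$ by \eqref{sign}. Thus, for $j\le3\eta t$,
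\begin{equation}\label{errg}
\gamma_j-\gamma(\xi_j)=O\left(\xi_j\Big(m_j+\frac1t\Big)\right).
\end{equation}
In \eqref{sc1}, the coefficient of $\beta_j-\beta(\xi_j)$ is also $2+O(\eta)$. Using \eqref{errg} for $j$ and $j+1$, we get
\[
\beta_j-\beta(\xi_j)=O\left(\eta\, m_{j+1}+\frac1t\right)\qquad\text{for }j+1\le3\eta t.
\]
Hence we may fix $\eta$ so small that
\[
m_j\le\frac12m_{j+1}+O\left(\frac1t\right)\qquad\text{for }j+1\le3\eta t.
\]
For $j\le\eta t$, this inequality can be applied $\lceil\eta t\rceil$ times in succession. Since $m_i=O(1)$ for $i\le3\eta t$, we obtain $m_j=O(2^{-\eta t}+1/t)=O(1/t)$. Now \eqref{errg} shows that for $1\le j\le\eta t$,
\[
c_j=\frac{\gamma_j}{t^2}=\frac{j\,\chi(j/t)^3}{2t^3}\left(1+O\left(\frac1t\right)\right).
\]
Substituting this into \eqref{prodc}, we arrive at \eqref{pivot1}.
\end{proof}

\section{An estimate for $\det(L(u_i+v_j))$}

The first term of \eqref{hrr} leads to determinants of values of $L$, rather than of its derivatives. In this section, we show that \eqref{confl} remains approximately true when the nodes are spread over an interval of length $2k$.

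\begin{theo}\label{compare}
Let $k\ge1$, $t\ge2k$ and $y=t^2$. Suppose that all entries of $u,v\in\mathbb R^k$ lie within $k$ of $y/2$, and that the arithmetic means of $u$ and of $v$ lie within $1$ of $y/2$. Then
\[
\Phi_k(u;v)=\frac{H_k(y)}{S_k^2}\,e^{O(k/t)}.
\]
\end{theo}

For vectors $u$ and $v$ with positive entries, put
\[
Q_{ij}=\frac{u_i\partial_{u_i}\Phi_k-u_j\partial_{u_j}\Phi_k}{(u_i-u_j)\Phi_k},\qquad
R_{ij}=\frac{v_i\partial_{v_i}\Phi_k-v_j\partial_{v_j}\Phi_k}{(v_i-v_j)\Phi_k}.
\]
By symmetry, these functions extend continuously to equal arguments. We bound them through a differential equation for $\Phi_k$. It is similar to the equations of Muirhead \cite{mui} for hypergeometric functions of matrix argument.

\begin{prop}\label{pde}
We have $Q_{ij}\ge0$, $R_{ij}\ge0$ and $\sum_{i<j}(Q_{ij}+R_{ij})\le k/2$.
\end{prop}

\begin{proof}
The operator $u_i\partial_{u_i}-u_j\partial_{u_j}$ sends $u_i^\alpha u_j^\beta+u_i^\beta u_j^\alpha$ to
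\[
(\alpha-\beta)\big(u_i^\alpha u_j^\beta-u_i^\beta u_j^\alpha\big),
\]
and the quotient of this by $u_i-u_j$ is nonnegative. So Proposition \ref{positive} gives $Q_{ij}\ge0$, and likewise $R_{ij}\ge0$.

Let
\[
\Omega=\sum_{i=1}^k\left(u_i\partial_{u_i}^2+\frac52\partial_{u_i}+v_i\partial_{v_i}^2\right).
\]
By \eqref{ode}, for any permutation $\sigma$ the operator $\Omega$ multiplies $\prod_iL(u_i+v_{\sigma(i)})$ by $k$. Hence it multiplies $V(u)V(v)\Phi_k$ by $k$. The polynomials $\sum_i\partial_{u_i}V(u)$ and $\sum_iu_i\partial_{u_i}^2V(u)$ vanish, since they are alternating and of lower degree than $V(u)$. The product rule therefore gives
\[
\frac{\Omega\Phi_k}{\Phi_k}+2\sum_{i<j}(Q_{ij}+R_{ij})=k.
\]
The first term is nonnegative by Proposition \ref{positive}, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $g$ and $h$ be the geometric means of $u$ and $v$. Write $u_i=ge^{\lambda_i}$, so that $\sum_i\lambda_i=0$. Since $u_i\ge y/4$, we have $|\lambda_i-\lambda_j|\le8k/y$. For $0\le\zeta\le1$, put $u_i(\zeta)=ge^{\zeta\lambda_i}$. These numbers lie within $k$ of $y/2$. Let $\theta_i$ be the value of $u_i\partial_{u_i}\log\Phi_k$ at $(u(\zeta);v)$. Then
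\begin{align*}
\frac{d}{d\zeta}\log\Phi_k(u(\zeta);v)=\sum_i\lambda_i\theta_i
&=\frac1k\sum_{i<j}(\lambda_i-\lambda_j)(\theta_i-\theta_j)\\
&=\frac1k\sum_{i<j}(\lambda_i-\lambda_j)\big(u_i(\zeta)-u_j(\zeta)\big)Q_{ij}.
\end{align*}
By Proposition \ref{pde}, this derivative lies between $0$ and $8k^2/y$. We integrate over $\zeta$, and then treat $v$ in the same way. In view of \eqref{confl}, we obtain
\begin{equation}\label{geo}
0\le\log\Phi_k(u;v)-\log\frac{H_k(g+h)}{S_k^2}\le\frac{16k^2}{t^2}.
\end{equation}

Since $\sum_i\lambda_i=0$, the arithmetic mean of $u$ equals $g(1+O(k^2/y^2))=g+O(1)$, and similarly for $v$. Thus $g+h=y+O(1)$. As $g+h\ge y/2$, it follows from \eqref{logder} that
\[
\log H_k(g+h)=\log H_k(y)+O\left(\frac kt\right).
\]
Together with \eqref{geo}, this proves the theorem.
\end{proof}

\section{The sign of $D_k(n)$}

In this section, we return to the partition function and show that the sign of $D_k(n)$ is controlled by the function $T_k$ defined in \eqref{defT}. Let $a=\pi^2/6$, so that $t(x)^2=a(x-1/24)$.

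\begin{theo}\label{twoterm}
There is a constant $\eta_0>0$ with the following property. Let $t=t(n)$ and $y=t^2$. If $1\le k\le\eta_0t$ and $T_k(n)\le2$, then
\begin{equation}\label{twoterm1}
D_k(n)=C_0^k\,a^{k(k-1)}H_k(y)\left(1+(-1)^nT_k(n)+O\left(\frac kt\right)\right).
\end{equation}
\end{theo}

We need an estimate for determinants in which the error does not depend on the order of the matrix.

\begin{prop}\label{rankone}
Let $X=(w_i(1+\delta_{ij}))$ be a square matrix, where $w_i\ge0$, $\sum_iw_i=1$ and $|\delta_{ij}|\le\delta\le1$. Then for $|z|\le2$,
\[
\det(I+zX)=1+z+O(\delta).
\]
\end{prop}

\begin{proof}
Expanding in principal minors, we have
\[
\det(I+zX)=\sum_Jz^{|J|}\Big(\prod_{i\in J}w_i\Big)\det(1+\delta_{ij})_{i,j\in J}.
\]
The sets with $|J|\le1$ contribute $1+z+O(\delta)$. Let $|J|=r\ge2$. Subtracting one row from the others and using Hadamard's inequality, we find that $|\det(1+\delta_{ij})_{i,j\in J}|\le2^rr^{r/2}\delta$. Moreover, $\sum_{|J|=r}\prod_{i\in J}w_i\le1/r!$. So the remaining sets contribute at most $\delta\sum_{r\ge2}4^rr^{r/2}/r!=O(\delta)$.
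\end{proof}

\begin{proof}[Proof of Theorem \ref{twoterm}]
Let $\eta_0\le\min\{\eta,1/2\}$ be sufficiently small. Then $n\ge k$, so \eqref{hrr} applies to every entry of $D_k(n)$. For $0\le i,j\le k-1$, put
\[
u_i=\frac y2-a\left(i-\frac{k-1}{2}\right),\qquad v_j=\frac y2+a\left(j-\frac{k-1}{2}\right).
\]
Since $u_i+v_j=t(n-i+j)^2$, the first term of the series \eqref{hrr} for $p(n-i+j)$ is $M_{ij}=C_0L(u_i+v_j)$. Let $E_{ij}=p(n-i+j)-M_{ij}$, so that $D_k(n)=\det(M+E)$.

We first estimate $\det M$ and $M^{-1}$. As $u$ is decreasing and $v$ is increasing, we have $\varepsilon_kV(u)=V(v)=a^{k(k-1)/2}S_k$. By Theorem \ref{compare},
\begin{equation}\label{detM}
\det M=C_0^k\,a^{k(k-1)}H_k(y)\,e^{O(k/t)}.
\end{equation}
If $k\ge2$ and the entry with index $i$ is removed from $u$ or $v$, then the absolute value of the Vandermonde product becomes
\[
a^{(k-1)(k-2)/2}\binom{k-1}{i}S_{k-1}.
\]
The remaining entries lie within $a(k-1)/2<k-1$ of $y/2$, and their mean lies within $a/2<1$ of $y/2$. So Theorem \ref{compare} applies with $k-1$ in place of $k$. It shows that the minor of $M$ obtained by deleting row $l$ and column $i$ equals
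\[
C_0^{k-1}a^{(k-1)(k-2)}\binom{k-1}{i}\binom{k-1}{l}H_{k-1}(y)\,e^{O(k/t)}.
\]
This is trivially true for $k=1$ as well. By Cramer's rule,
\begin{equation}\label{inv}
(M^{-1})_{il}=(-1)^{i+l}\binom{k-1}{i}\binom{k-1}{l}\frac{H_{k-1}(y)}{C_0\,a^{2k-2}H_k(y)}\,e^{O(k/t)}.
\end{equation}

Next we estimate $E$. For $z\ge1$, we have
\[
L(z^2)=\frac{1}{\sqrt\pi z^2}\left(\cosh2z-\frac{\sinh2z}{2z}\right)=\frac{e^{2z}}{2\sqrt\pi z^2}\left(1+O\left(\frac1z\right)\right).
\]
Let $t'=t(n-l+j)$, so that $t'=t+O(k/t)$. The terms with $q\ge3$ in the series for $p(n-l+j)$ contribute $O(L(t'^2/9))=O(L(y)e^{-4t/3})$. The term with $q=2$ is $(-1)^{n+l+j}2^{-5/2}C_0L(t'^2/4)$. Therefore
\begin{equation}\label{estE}
E_{lj}=(-1)^{n+l+j}\,C_0L(y)\,\frac{e^{-t}}{\sqrt2}\left(1+O\left(\frac kt\right)\right).
\end{equation}

By \eqref{inv} and \eqref{estE}, all terms of the sum $\sum_l(M^{-1})_{il}E_{lj}$ have the same sign, so the relative errors are preserved under summation. Put $w_i=2^{1-k}\binom{k-1}{i}$. We obtain
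\begin{align*}
(M^{-1}E)_{ij}&=(-1)^{n+i+j}\,w_i\,\frac{e^{-t}}{\sqrt2}\left(\frac4{a^2}\right)^{k-1}\frac{L(y)H_{k-1}(y)}{H_k(y)}\left(1+O\left(\frac kt\right)\right)\\
&=(-1)^{n+i+j}\,w_i\,T_k(n)\left(1+O\left(\frac kt\right)\right),
\end{align*}
where we have used \eqref{pivot1} and $8/a^2=288/\pi^4$. The signs $(-1)^{i+j}$ can be removed by a diagonal conjugation. So Proposition \ref{rankone}, with $z=(-1)^nT_k(n)$, gives
\[
\det(I+M^{-1}E)=1+(-1)^nT_k(n)+O\left(\frac kt\right).
\]
Multiplying by \eqref{detM}, we reach \eqref{twoterm1}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section, we locate the last sign change of $D_k(n)$. Throughout, $k$ is sufficiently large. We regard $T_k$ as a function of $t$, and write $t_k=t(x_k)$.

\begin{proof}[Proof of Theorem \ref{main}]
From \eqref{defchi} we get $\chi'/\chi=-1/(2\chi^3+\xi)$. Hence
\[
\frac{d}{dt}\log T_k=-1+\frac3t\sum_{j=1}^{k-1}\frac{2\chi(j/t)^3}{2\chi(j/t)^3+j/t},
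\]
and so
\begin{equation}\label{slope}
-1\le\frac{d}{dt}\log T_k\le-\frac12\qquad\text{for }t\ge6k.
\end{equation}
By \eqref{defT}, we have $T_k\ge e^{-t}(t^3/k)^{k-1}/\sqrt2$, which exceeds $1$ at $t=k\log k$. Thus
\begin{equation}\label{tklow}
t_k>k\log k.
\end{equation}
In particular, the conditions $t\ge6k$ and $k\le\eta_0t$ hold for all $t\ge t_k/2$. Let $C_1\ge1$ be an admissible implied constant in \eqref{twoterm1}, and put $d=8C_1k/t_k$. By \eqref{tklow}, $d\to0$ as $k\to\infty$.

Suppose that $t(n)\ge t_k+d$ and $1\le r\le k$. The factors of the product in \eqref{defT} exceed $1$, so \eqref{slope} gives
\[
T_r(n)\le T_k(n)\le e^{-d/2}\le1-\frac d4=1-\frac{2C_1k}{t_k}.
\]
Since $H_r$ is positive, Theorem \ref{twoterm} shows that
\begin{equation}\label{allpos}
D_r(n)>0\qquad\text{for }1\le r\le k\text{ and }t(n)\ge t_k+d.
\end{equation}

Now let $n_k$ be the largest odd integer with $t(n_k)\le t_k-d$. Then
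\[
t(n_k)=t_k-d+O(1/t_k)\ge t_k-\log2.
\]
By \eqref{slope}, we have $1+d/2\le T_k(n_k)\le2$. For $n=n_k$, the last factor in \eqref{twoterm1} is therefore at most $-d/2+2C_1k/t_k<0$. Hence
\begin{equation}\label{neg}
D_k(n_k)<0.
\end{equation}
Since $x=t^2/a+1/24$, a change of $O(k/t_k)$ in $t$ near $t_k$ corresponds to a change of $O(k)$ in $x$. So \eqref{allpos} and \eqref{neg} yield \eqref{main1}.

It remains to estimate $x_k$. Taking logarithms in $T_k(x_k)=1$ and using $\log\chi(\xi)=O(\xi)$, we get
\[
t_k=(k-1)\log\frac{288\,t_k^3}{\pi^4}-\log\big((k-1)!\big)+O\left(1+\frac{k^2}{t_k}\right).
\]
This implies that $t_k=O(k\log k)$. Put $w=t_k/k$. By Stirling's formula and \eqref{tklow},
\begin{equation}\label{eqw}
w-3\log w=\log\frac{288\,e\,k^2}{\pi^4}+O\left(\frac1{\log k}\right).
\end{equation}
Recall that for $-1/e<z<0$, the number $W_{-1}(z)$ is the solution of $We^W=z$ with $W<-1$. Without the error term, the solution of \eqref{eqw} greater than $3$ is
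\[
w_0=-3W_{-1}\left(-\left(\frac{\pi^4}{7776\,e\,k^2}\right)^{1/3}\right)=2\log k+3\log\log k+O(1).
\]
The left side of \eqref{eqw} has derivative at least $1/2$ for $w\ge6$, so $w=w_0+O(1/\log k)$. Thus
\[
x_k=\frac{6k^2w^2}{\pi^2}+\frac1{24}=\frac{6k^2w_0^2}{\pi^2}+O(k^2),
\]
and \eqref{main2} follows from \eqref{main1}.
\end{proof}

\section{The positivity of all minors of order at most $k$}

The determinants $D_r(n)$ are the minors of the Toeplitz matrix $(p(j-i))_{i,j\ge0}$ with consecutive rows and columns. In this section, we consider arbitrary minors. Let $N^*(k)$ be the least positive integer $N$ such that
\begin{equation}\label{minor}
\det\big(p(j_m-i_l)\big)_{1\le l,m\le r}>0
\end{equation}
whenever $r\le k$, $i_1<\cdots<i_r$, $j_1<\cdots<j_r$ and $j_1-i_r\ge N$. The last condition says that every argument of $p$ in \eqref{minor} is at least $N$.

\begin{theo}\label{tp}
The number $N^*(k)$ exists for every $k$, and $N^*(k)=x_k+O(k)$ as $k\to\infty$.
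\end{theo}

\begin{proof}
It suffices to consider large $k$. Let $N$ be the least integer with $t(N)\ge t_k+d$, so that $N=x_k+O(k)$. Suppose that $j_1-i_r\ge N$, and consider the block $(p(j-i))$ with $i_1\le i\le i_r$ and $j_1\le j\le j_r$. Its minors of order $l\le k$ with consecutive rows and columns have the form $D_l(n)$ with $n\ge N$. They are positive by \eqref{allpos}. Proposition \ref{fekete} now gives \eqref{minor}, and so $N^*(k)\le N$.

On the other hand, every argument of $p$ in the negative determinant \eqref{neg} is at least $n_k-k+1$. Hence $N^*(k)>n_k-k+1=x_k+O(k)$, as required.
\end{proof}

\end{document}
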